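\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\U}{{\rm{U}}}
\newcommand{\LB}{{\rm{LB}}}
\newcommand{\Aut}{{\rm{Aut}}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\w}{\omega}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\begin{document}
\title[Local conformal rigidity]{Local conformal rigidity of\\[2pt]
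hyperbolic monopole metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
LeBrun's ansatz produces a self-dual metric from any positive harmonic
function $V$ on any hyperbolic three-manifold. We determine the conformal
maps between open subsets of such spaces. Every such map is a lift of a
hyperbolic isometry, unless $V$ belongs to one of two explicit
finite-dimensional families. The metrics of the first family are locally
conformal to symmetric spaces. Those of the second have exactly two local
fibrations over $\H^3$, and include Poon's metrics. This extends a theorem of
Honda and Viaclovsky on $n\#\CP^2$ to the whole ansatz. We also decide when
the conformal group of a non-toric LeBrun metric splits over its identity
component.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In \cite{LeBrun1991}, Claude LeBrun introduced a hyperbolic version of the
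Gibbons--Hawking ansatz. Let $(N,h)$ be a connected oriented hyperbolic
$3$-manifold, not necessarily complete, and let $V>0$ be a harmonic function
on $N$. If $M\to N$ is a circle bundle with a real connection form $\w$
satisfying $d\w=*dV$, then
\begin{align}\label{metric}
g=h+V^{-2}\w^2
\end{align}
is self-dual. We call $(M,[g])$ a {\em monopole space} with {\em potential}
$V$, and write $K$ for the generator of the circle action. Let
$\Gamma_p=\frac12(\coth d(\cdot,p)-1)$ be the Green's function of $\H^3$. The
potential $V=1+\Gamma_{p_1}+\dots+\Gamma_{p_n}$, with distinct $p_j$, gives
LeBrun's conformal classes $[g_{\LB}]$ on $n\#\CP^2$; for $n=2$ these are
Poon's \cite{Poon1986}. Other choices of $N$ and $V$ give compact self-dual
manifolds with infinite fundamental group \cite{LeBrun1991b,LeBrun1993,Kim},
orbifolds \cite{Viaclovsky}, and edge-cone metrics \cite{AtiyahLeBrun}.

Honda and Viaclovsky \cite{HV} proved that for $n\ge3$ all conformal
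automorphisms of $(n\#\CP^2,[g_{\LB}])$ come from isometries of $\H^3$, and
that for $n=2$ those which do have index $2$. Fujiki \cite{Fujiki} then
computed the conformal groups of Joyce's toric metrics \cite{Joyce} on
$n\#\CP^2$. Both papers rely on the structure of the compact twistor space.
Here we show that the rigidity found in \cite{HV} is a local phenomenon which
needs no hypothesis on $N$ or $V$, and we find all of the exceptions.

A conformal map will always be a local diffeomorphism. A conformal map $\Phi$
from an open subset of $M$ to a monopole space $M'$ is a {\em lift} if it
locally covers an isometry $\phi$, with $V'\circ\phi=cV$ and
$\Phi^*\w'=\pm c\,\w$ for a constant $c>0$. A vector field is
{\em hyperbolic} if it is locally the pull-back, under a conformal map to some
monopole space $M'$, of a non-zero constant multiple of $K'$. We count
hyperbolic fields up to constant factors. They are the different ways in which
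a conformal class arises from the ansatz.

Regard $\H^3$ as a sheet of $\{\ip xx=1\}$ in Minkowski space $\RR^{1,3}$, of
signature $(+,-,-,-)$. For non-zero $p\in\RR^{1,3}\otimes\CC$, consider the
two-valued function
\begin{align}\label{fp}
f_p(x)=\frac{\ip xp}{\sqrt{\ip xp^2-\ip pp}}.
\end{align}
Up to sign, it equals $1+2\Gamma_p$ if $p\in\H^3$, it equals $1$ if $p$ is
null, and it is the hyperbolic tangent of the signed distance to a plane if
$p$ is real and spacelike.

\begin{definition}\label{types}
The potential is of {\em symmetric type} if on some open set it is constant,
or equals $c(1\pm f_p)$ with $p$ real and non-null, or equals
$c\ip xp^{-2}$ with $p$ real and null. It is of {\em two-center type} if on
some open set it is a constant multiple of one of the following, where $p$ and
$q$ are non-null:
\begin{enumerate}
\item[(T1)] $f_p\pm f_q$, with $p,q$ real and linearly independent;
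\item[(T2)] ${\rm Im}\,f_p$, with $p,\ol p$ linearly independent;
\item[(T3)] $\ip xe\,(\ip xp^2-\ip pp)^{-3/2}$, with $p,e$ real, $e\neq0$ and
$\ip pe=0$.
\end{enumerate}
\end{definition}

Since $V$ is real analytic, these formulas persist under analytic continuation
in $N$. Our main result is the following.

\begin{theorem}\label{main1}
Let $(M,[g])$ be any monopole space, with potential $V$.

{\rm(i)} If $V$ is of neither type, then every conformal map from an open
subset of $M$ to any monopole space is a lift.

{\rm(ii)} If $V$ is of two-center type, there are at most two germs of
hyperbolic fields at each point of $M$, and exactly two at each point of a
dense open subset. The lifts have index at most $2$ in the conformal
automorphism group of $M$.

{\rm(iii)} If $V$ is of symmetric type, then $M$ is locally conformal to
$S^4$, $\CP^2$, or the complex hyperbolic plane, and there are infinitely many
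germs of hyperbolic fields at each point.
\end{theorem}

\begin{remark}
In case (ii), Theorem \ref{explicit} gives one formula for all of the metrics,
in which both fibrations and both potentials are visible. This solves the
local conformal equivalence problem for the ansatz. The two potentials need
not be congruent, and Proposition \ref{swap} decides when the fibrations can
be interchanged. Poon's potential $1+\Gamma_p+\Gamma_q=\frac12(f_p+f_q)$ is of
the form (T1).
\end{remark}

The theorem has the following global consequences. By a {\em completion} of
$M$ we mean a connected conformal manifold or orbifold $X$, containing $M$ as
a dense open subset, to which the circle action extends with fixed set
$X\setminus M$.

\begin{corollary}\label{global}
Let $N=Y\setminus P$, where $Y$ is a complete hyperbolic $3$-manifold and $P$
is closed and discrete. Let $V$ be non-constant with $\inf V>0$. Exclude the
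cases in which $Y=\H^3$ and $V$ is a multiple of $1+\Gamma_p$ or of
$1+\Gamma_p+\Gamma_q$ with $p\ne q$. Then every conformal diffeomorphism from
a completion of $M$ to a completion of a monopole space $M'$ is the lift of an
isometry $\phi:N\to N'$ with $V'\circ\phi=V$.
\end{corollary}

This covers the compact examples over $\H^3/\Gamma$, $\Gamma\neq1$, with at
least one monopole point. It also covers the orbifolds with
$V=1+\sum m_j\Gamma_{p_j}$ and some $m_j\ge2$. On $n\#\CP^2$ itself we obtain a
Liouville theorem.

\begin{corollary}\label{liouville}
Let $n\ge2$. Every conformal map from a non-empty connected open subset of
$(n\#\CP^2,[g_{\LB}])$ to $(n'\#\CP^2,[g'_{\LB}])$ extends to a global
conformal diffeomorphism. If such a map exists, then $n=n'$ and the two sets of
monopole points are congruent.
\end{corollary}

Finally, suppose that $P=\{p_1,\dots,p_n\}$ is not contained in a geodesic,
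and let $G$ be the finite group of isometries of $\H^3$ preserving $P$. By
\cite{HV} there is an exact sequence
\begin{align}\label{exact}
1\to\U(1)\to\Aut(g_{\LB})\to G\to1.
\end{align}
Whether it can fail to split is left open in \cite[Remark 2.13]{HV}.

\begin{theorem}\label{main2}
The sequence \eqref{exact} splits if and only if a Sylow $2$-subgroup of $G$
fixes a point of $\H^3\setminus P$.
\end{theorem}

For example, it does not split when $P$ consists of the center and the
vertices of a regular tetrahedron. The semi-direct product in
\cite[(1.1)]{HV} must therefore be replaced by an extension.

The paper is organized as follows. Section \ref{ansatz} contains preliminary
facts and treats the symmetric type. In Section \ref{two} we construct the
second fibration for the two-center type by a direct computation. Sections
\ref{twistor} and \ref{quadrics} use twistor theory to show that there are no
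other exceptions. As in \cite{HV}, the main object is the half-anticanonical
system, and the borderline case is an intersection of two quadrics as in
\cite{Poon1986}. However, only a neighborhood of one twistor line is
available, and the potential is unknown. We therefore study the Jordan form of
$K$ on the space of sections, and recover $V$ by a residue formula. The
remaining results are proved in Section \ref{geometric}.

\section{The ansatz and its lifts}\label{ansatz}
The orientation for which \eqref{metric} is self-dual is that of
$\w\wedge{\rm vol}_h$, up to a universal sign. We always use this orientation.
Recall that on a connected manifold of dimension at least $3$, conformal maps
and conformal vector fields are determined by their restrictions to any
non-empty open set.

\begin{lemma}\label{liftlemma}
An orientation preserving conformal map between open subsets of monopole
spaces which takes $K$ to a constant multiple of $K'$ is a lift.
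\end{lemma}
\begin{proof}
Identify small open sets by the map, and let $K=cK'$. Then $\w'=c\,\w$,
$h'=e^{2\lambda}h$ and $V'=|c|e^{-\lambda}V$ for a function $\lambda$ on the
base. The orientations agree, so $*'={\rm sgn}(c)e^{\lambda}*$ on $1$-forms.
The equation $d\w'=*'dV'$ now reads $dV=dV-Vd\lambda$. Thus $\lambda$ is
constant, and it vanishes because $h$ and $h'$ have curvature $-1$.
\end{proof}

We will need the derivative of $f_p$ with respect to $p$ in a direction $r$:
\begin{align}\label{dipole}
\partial_rf_p=\frac{\ip pr\ip xp-\ip pp\ip xr}{(\ip xp^2-\ip pp)^{3/2}}.
\end{align}
If $p$ is null, this is a multiple of $\ip xp^{-2}$. If $p,r$ are real and
independent and $p$ is non-null, it has the form (T3).

\begin{lemma}\label{elementary}
{\rm(i)} No potential is of both types.

{\rm(ii)} If a potential equals $c(1\pm f_p)$, or $c\ip xp^{-2}$ with $p$
null, where $c$ and $p$ may be complex, then it is of symmetric type.
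\end{lemma}
\begin{proof}
The functions in Definition \ref{types} are algebraic on the complex quadric
$\{\ip xx=1\}$. For non-null $p$, the function $\ip xp^2-\ip pp$ is not a
square in the function field. So the average of the Galois conjugates of $V$
is zero for the two-center type, and non-zero for the symmetric type. This
proves (i). For (ii), we may assume $V$ is a non-constant function of
$\ip xp$. As $V$ is real, $d\ip xp\wedge d\ip x{\ol p}=0$. Hence $x,p,\ol p$
are dependent for an open set of $x\in\H^3$, and $p$ is a multiple of a real
vector.
\end{proof}

The next statement amounts to the standard polar forms of the complex space
forms.

\begin{proposition}\label{symmetric}
Part {\rm(iii)} of Theorem \ref{main1} holds.
\end{proposition}
\begin{proof}
If $V$ is constant, then $g$ is locally $\H^3\times\RR$, which is conformally
flat. Otherwise the level sets of $V$ are spheres, horospheres, or surfaces
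equidistant from a plane. Let $\kappa=1,0,-1$ accordingly, and let $h_\kappa$
be a surface metric of curvature $\kappa$. After rescaling $V$ and $\w$ by a
common constant, there is a coordinate $t>0$ with
\begin{align*}
h=\frac{dt^2}{t^2}+\frac{(t^2-\kappa)^2}{4t^2}h_\kappa,\qquad
V=\frac1{|t^2-\kappa|},\qquad d\w=\pm\frac12{\rm vol}_{h_\kappa}.
\end{align*}
Then
\begin{align*}
t^2Vg=\frac{dt^2}{|t^2-\kappa|}+|t^2-\kappa|\Big(\frac14h_\kappa+t^2\w^2\Big).
\end{align*}
For $\kappa=1$ and $t=\cos s$ this is the Fubini--Study metric. In the
remaining cases put $t=\cosh s$, $e^s$, $\sinh s$ for $\kappa=1,0,-1$. We
obtain the complex hyperbolic metric in polar, horospherical, and tubular
coordinates. In all three model spaces the isotropy group is transitive on
tangent directions, so it moves $K$ to infinitely many hyperbolic fields.
\end{proof}

\section{An explicit metric with two fibrations}\label{two}
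Regard $\H^2$ as the space of positive definite symmetric $2\times2$ matrices
$T$ of determinant $1$, with metric $g_{\H^2}=\frac12{\rm tr}((T^{-1}dT)^2)$.
For column vectors we write $y\cdot y'=y^tT^{-1}y'$ and $|y|^2=y\cdot y$. Let
$\ve=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so that
$\det(y,y')=(\ve y)^ty'$ and $\ve^tT\ve=T^{-1}$.

Let $B$ be a real symmetric $2\times2$ matrix with a negative eigenvalue. For
$T\in\H^2$, let $D>0$ be the larger root of $\det(B+DT)=0$, and define real
vectors $y$ and $\xi$, up to sign, by
\begin{align}\label{ydef}
B+DT=yy^t,\qquad \xi=\sqrt D\,y.
\end{align}
Locally these are smooth and non-zero, except where $T$ is a multiple of $B$.
A second such matrix $B'$ gives $D',y',\xi'$. We call $(B,B')$
{\em admissible} if the two quadratic forms have no common null vector in
$\CC^2\setminus\{0\}$.

\begin{theorem}\label{explicit}
Let $(B,B')$ be admissible. Then $\xi$ and $\xi'$ are independent on a dense
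open subset of $\H^2$. Locally over this set, both $\partial_\theta$ and
$\partial_\varphi$ are hyperbolic fields of the metric
\begin{align}\label{gBB}
g_{B,B'}=g_{\H^2}+\frac{|\xi|^2|\xi'|^2}{\det(\xi,\xi')^2}\,
\big|\xi\,d\varphi+\xi'\,d\theta\big|^2.
\end{align}
Their potentials are $|V_{B,B'}|$ and $|V_{B',B}|$ respectively, where
\begin{align}
V_{B,B'}=\frac{\det(\xi,\xi')}{D|\xi'|^2}.
\end{align}
Up to isometries and constant factors, the functions $V_{B,B'}$ are exactly
the functions {\rm(T1)--(T3)}.
\end{theorem}

The metric \eqref{gBB} has the shape of Joyce's ansatz \cite{Joyce}; compare
the identification of toric LeBrun metrics with Joyce metrics in \cite{HV2}.

\begin{proof}
We first describe $\H^3$. The matrices $B$ are precisely the Gram matrices of
pairs of independent vectors $a_1,a_2\in\RR^{1,3}$. We identify $\RR^2$ with
the span of such a pair. The functions $y_j=\ip x{a_j}$ satisfy
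$h(dy_i,dy_j)=S_{ij}$, where $S=yy^t-B$. Off the span of the $a_j$ this matrix
is positive definite, and writing $S=DT$ gives \eqref{ydef}. Every $y$ with
$S>0$ occurs, up to sign, by Witt's theorem.

The Killing field $*(x\wedge a_1\wedge a_2)$ preserves $y$, has length $D$,
and is orthogonal to the hyperplanes containing $a_1,a_2$. Hence
$h=D^{-1}|dy|^2+D^2d\varphi^2$ for a local coordinate $\varphi$. Taking the
$T$-trace-free part of the derivative of \eqref{ydef} gives
$g_{\H^2}=D^{-2}|y|^2|dy|^2$. Therefore, where $y\ne0$,
\begin{align}\label{hB}
h=\frac{D^2}{|\xi|^2}\big(g_{\H^2}+|\xi|^2d\varphi^2\big).
\end{align}
Put $V=V_{B,B'}$ and $U=\xi\cdot\xi'/|\xi'|^2$. Completing the square in
\eqref{gBB}, we find
\begin{align*}
g_{B,B'}=\frac{|\xi|^2}{D^2}\Big(h+V^{-2}(d\theta+Ud\varphi)^2\Big).
\end{align*}
So $\partial_\theta$ is hyperbolic provided that
\begin{align}\label{CR}
dU=D\star dV,
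\end{align}
where $\star$ is the Hodge operator of the $y$-plane, given by
$\star(a^tdy)=D^{-1}(\ve Sa)^tdy$.

For $p\in\CC^2$, put $\sigma_p^2=p^tSp$ and $e=\ve Bp$. Then
$f_p=y^tp/\sigma_p$, and we set $\tilde f_p=y^te/\sigma_p$. We have
$p^tSe=(y^tp)(y^te)$ and $\det(p,e)=p^tBp$. Using the identity
$(p^tSp)e-(p^tSe)p=\det(p,e)\,\ve Sp$, we obtain
\begin{align}\label{conj}
df_p=-\frac{p^tBp}{\sigma_p^3}\,p^tdy,\qquad
d\tilde f_p=\frac{p^tBp}{\sigma_p^3}\,(\ve Sp)^tdy=-D\star df_p.
\end{align}

Suppose that $\det B'\ne0$, and let $p,q$ be independent null vectors of $B'$.
By \eqref{ydef} for $B'$, we may take $\sigma_p=\sqrt{D/D'}\,p^ty'$, and
likewise for $q$. The product $(p^ty')(q^ty')$ is a non-zero constant multiple
of $(\ve y')^tB'(\ve y')=-|\xi'|^2$. Hence there is a constant $k\neq0$ such
that, for every vector $b$,
\begin{align*}
\frac{b^tp}{\sigma_p}-\frac{b^tq}{\sigma_q}
=k\,\frac{\det(b,\xi')}{\sqrt D\,|\xi'|^2}.
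\end{align*}
Taking $b=y$, and then $b=-B\ve y=DT\ve y$, gives
\begin{align}\label{diff}
f_p-f_q=kV,\qquad \tilde f_p-\tilde f_q=-kU.
\end{align}
Now \eqref{CR} follows from \eqref{conj}. By continuity in $B'$, it also holds
when $\det B'=0$. Since \eqref{gBB} is symmetric in $(B,\varphi)$ and
$(B',\theta)$, the same argument applies to $\partial_\varphi$.

It remains to identify $V$. If $B'$ is indefinite, take $p,q$ real. Then
$(p^ty')(q^ty')=p^tB'q+D'p^tTq$. The left side exceeds the last term in
absolute value, by the Cauchy--Schwarz inequality, so it has the sign of
$p^tB'q$. With positive square roots in \eqref{fp}, it follows that $V$ is a
multiple of
\begin{align}\label{sign}
f_p-{\rm sgn}(p^tB'q)f_q.
\end{align}
If $B'$ is negative definite, take $q=\ol p$. Then \eqref{diff} shows that $V$
is a multiple of ${\rm Im}\,f_p$. Finally, if $B'=-(\ve p)(\ve p)^t$, then
$D'=p^tTp$ and $y'=\pm Tp$, whence $V=\pm y^t\ve Bp/\sigma_p^3$.

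Admissibility says that the null vectors of $B'$ are non-null in
$\RR^{1,3}\otimes\CC$. So we obtain (T1), (T2) and (T3) respectively, and in
particular $V\ne0$ on a dense open set. Each function in (T1)--(T3) arises in
this way, from the plane spanned by $p,q$, by ${\rm Re}\,p,{\rm Im}\,p$, or by
$p,e$.
\end{proof}

\section{Local twistor spaces}\label{twistor}
Fix $m\in M$, and let $Z$ be the germ of the twistor space \cite{AHS} along the
twistor line $L$ over $m$. Let $F$ be the square root of the anticanonical
bundle, which is unique because $L$ is simply connected. Put $E=H^0(Z,F)$. The
real elements of $E$ correspond to scalar-flat K\"ahler metrics in the
conformal class; see \cite{Pontecorvo,DunajskiTod}.

The normal bundle of $L$ is $\mathscr O(1)^{\oplus2}$ and
$F|_L=\mathscr O(2)$. Filtering by the order of vanishing along $L$ shows that
holomorphic functions on $Z$ are constant, and that $\dim E\le3+4+3=10$.
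Equality holds if $g$ is conformally flat. In any given open set we choose $m$
so that $\dim E$ is maximal. A basis of $E$ is then also a basis at all nearby
points, so we may move $m$ slightly without changing $E$. In this section we
prove the following.

\begin{proposition}\label{gap}
If $\dim E\ge7$, then $V$ is of symmetric type.
\end{proposition}

\subsection{The map to the quadric}
We recall the relation between $Z$ and the minitwistor space of $\H^3$; see
\cite{Hitchin}, \cite{JonesTod} and \cite[\S7]{LeBrun1991}. Use half-space
coordinates $(w,z)\in\CC\times\RR_+$, with $h=z^{-2}(|dw|^2+dz^2)$. A point of
the twistor space is an orthogonal complex structure $J$. It is determined by
the horizontal unit vector $\nu=VJK$, which we write as
$\nu=z(2\zeta,|\zeta|^2-1)/(1+|\zeta|^2)$ with $\zeta\in\CP^1$. After
conjugating $w$ if necessary, $\zeta$ is holomorphic on the twistor lines. The
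geodesic tangent to $\nu$ runs from $\ol v$ to $u$, where
\begin{align}\label{uv}
u=w+z\zeta,\qquad v=\ol w-z/\zeta.
\end{align}
The level sets of $u$ are complex surfaces, since they are the complex
structures of LeBrun's K\"ahler metrics. So $u$ is holomorphic, and so is $v$,
by the real structure $\zeta\mapsto-1/\ol\zeta$. We obtain a holomorphic
submersion
\[
\pi=(u,v):Z\to Q=\CP^1\times\CP^1.
\]
Its fibers are tangent to the holomorphic lift of $K$, which has no zeros and
is again denoted by $K$. Since $K$ trivializes the vertical bundle,
$F=\pi^*\mathscr O(1,1)$. Thus $K$ acts on $E$, and this action commutes with
the real structure.

The space $W=H^0(Q,\mathscr O(1,1))\subset E$ consists of the polynomials
$p=\alpha uv+\beta u+\gamma v+\delta$. The real ones have
$\alpha,\delta\in\RR$ and $\gamma=\ol\beta$. We identify $W$ with
$\RR^{1,3}\otimes\CC$ by setting $\ip pp=\alpha\delta-\beta\gamma$, so that
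$(w,z)\in\H^3$ corresponds to $x=z^{-1}((u-w)(v-\ol w)+z^2)$. The equation of
$Q\subset\mathbb P(W^*)$ is the element $\bq\in S^2W$ inverse to this form.

Let $C_p=\{p=0\}\subset Q$. This is a smooth conic if $p$ is non-null, and a
pair of lines if $p$ is null. If $x$ is the image of $m$, then $\pi$ maps $L$
isomorphically onto $C=C_x$. A {\em branch} is an irreducible germ of an
analytic curve in $Q$ at a point of $C$, not contained in $C$. We identify a
branch with its preimage in $Z$. Every algebraic curve in $Q$ meets $C$, so a
divisor on $Q$ is determined by its germ along $C$.

Each argument below involves finitely many non-zero sections and curves $C_p$.
By moving $m$, we assume that none of these sections vanishes identically on
$L$, that each $C_p$ meets $C$ transversally in two points, and that distinct
components of these curves do not meet on $C$.

\begin{lemma}\label{rational}
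{\rm(i)} A $K$-invariant meromorphic function on $Z$ is the pull-back of a
rational function on $Q$. The invariant sections of $F^k$ are the pull-backs
of sections of $\mathscr O(k,k)$. In particular, the kernel of $K$ on $E$ is
$W$.

{\rm(ii)} A closed meromorphic $1$-form $\eta$ on $Z$ with $\eta(K)=0$ is the
pull-back of a closed rational form on $Q$. Its residue divisor, which has
complex coefficients, has bidegree $(0,0)$.
\end{lemma}
\begin{proof}
An invariant function descends to a neighborhood of $C$. The inverse of
stereographic projection from a point of $C$ is a birational map from $\CP^2$
to $Q$, which is holomorphic near a line and maps that line onto $C$. So we
obtain a meromorphic function near a line in $\CP^2$. By E.~E.~Levi's theorem,
a meromorphic function outside a ball in $\CC^2$ extends over the ball. Our
function therefore extends to $\CP^2$, and is rational. A rational section
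with no poles near $C$ has no poles at all. This proves (i).

The form in (ii) also descends, and (i) applies to its coefficients. The last
claim is the residue theorem on a general line of each ruling.
\end{proof}

\subsection{A residue formula for the potential}
The following is an explicit instance of the Penrose transform for $\H^3$.

\begin{lemma}\label{residue}
Let $\eta$ be a meromorphic $1$-form on $Z$ with $\eta(K)=1$. Suppose that its
poles lie on branches $\Delta_j\subset C_{p_j}$ through distinct points of
$C$, and that
\[
\eta-c_j\,dp_j/p_j-d(r_j/p_j)
\]
is holomorphic along $\Delta_j$, where $c_j\in\CC$, $r_j\in W$, and sections
are read in a local trivialization. Then near $x$,
\begin{align}\label{Vformula}
V=\pm\frac i2\sum_j\big(c_jf_{p_j}+\partial_{r_j}f_{p_j}\big),
\end{align}
where the square root in $f_{p_j}$ is determined by $\Delta_j$.
\end{lemma}
\begin{proof}
Choose the half-space model so that $u$ and $v$ are finite at the points
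$\Delta_j\cap C$. From \eqref{uv},
\[
\nu^\flat+\frac{d\zeta}\zeta=\frac{\ol\zeta\,du+\zeta\,dv}{z(1+|\zeta|^2)}.
\]
For one choice of sign, $\w\mp iV\nu^\flat$ has type $(1,0)$, and hence so
does $\w\pm iVd\zeta/\zeta$. For $\zeta\ne0,\infty$ we may therefore write
\[
\eta=\w\pm iV\frac{d\zeta}\zeta+a\,du+b\,dv.
\]
Here $a$ and $b$ are the values of $\eta$ on the horizontal lifts of
$\partial_w$ and $\partial_{\ol w}$, taken at fixed $\zeta$. Differentiating
a holomorphic function at fixed $\zeta$ preserves holomorphy in $\zeta$. So
$a|_L$ and $b|_L$ are meromorphic, and regular wherever $\eta$ is, in
particular at $\zeta=0,\infty$. The form
$\eta|_L=(\pm iV/\zeta+az+bz/\zeta^2)\,d\zeta$ has no residue at infinity. The
residue theorem for $az\,d\zeta=a\,du|_L$ then gives
\begin{align}\label{sumres}
\pm iV(x)=\sum_j\Res_{\Delta_j\cap C}\,(a\,du|_L).
\end{align}

We compute the contribution of a term $dp/p$. After a translation and a
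dilation, $(w,z)=(0,1)$, so that $u=\zeta$, $v=-1/\zeta$ and
$\ip xp=(\alpha+\delta)/2$. At a zero of $p|_C$ we have
$\beta\zeta-\gamma/\zeta=\alpha-\delta$. Thus $R=\beta\zeta+\gamma/\zeta$
satisfies $R^2=4(\ip xp^2-\ip pp)$ there, and
\[
\Res\Big(\frac{\partial_up}{p}\,du\Big|_C\Big)=\frac{\beta\zeta-\alpha}R
=\frac12-\frac{\ip xp}R=\frac12(1+f_p(x)),
\]
where we take $-R/2$ for the square root in \eqref{fp}. The form $d(r/p)$ is
the derivative of $dp/p$ in the direction $r$, so it contributes
$\frac12\partial_rf_p$. Also $\sum c_j=0$, by the residue theorem for
$\eta|_L$. This proves \eqref{Vformula} at $x$. The hypotheses persist on
nearby twistor lines.
\end{proof}

\subsection{Proof of Proposition \ref{gap}}
We treat separately the cases in which $K$ is and is not nilpotent on $E$.

\begin{lemma}
If $\dim E\ge7$ and $K$ has a non-zero eigenvalue on $E$, then $V$ is of
symmetric type.
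\end{lemma}
\begin{proof}
In this proof all eigenvectors $s$ have eigenvalue $\mu\ne0$. The divisor
$\dv s$ is $K$-invariant. So it is a sum of branches, and $C\cdot\dv s=2$. Fix
$0\neq\ell\in W$ and put $\psi=s/\ell$.

First, $K$ is diagonalizable. Otherwise, the ratio of the first two vectors of
a Jordan chain gives a meromorphic function $\tau$ with $K\tau=1$. By Lemma
\ref{rational} applied to $d\psi/\psi-\mu\,d\tau$, the divisor of $\psi$ is the
germ of an integral divisor of bidegree $(0,0)$. This is the divisor of a
rational function $\rho$. Then $\psi/\rho$ is constant, contradicting
$\mu\neq0$.

Call a complex linear combination of branches {\em algebraic} if it is the germ
of a divisor on $Q$ with complex coefficients. For two eigenvectors $s,s'$,
Lemma \ref{rational} applied to $\mu'd\psi/\psi-\mu\,d\psi'/\psi'$ shows that
\begin{align}\label{star}
\mu'\dv s-\mu\dv s'\ \text{ is algebraic, of bidegree }(\mu'-\mu,\mu'-\mu).
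\end{align}

We claim that some eigenvector satisfies
\begin{align}\label{goal}
\dv s=\Lambda+\Delta,\quad\text{with $\Lambda$ a line and $\Delta$ a branch of
some $C_p$}.
\end{align}
This suffices. Indeed, take $\ell$ with $C_\ell=\Lambda+\Lambda'$ for a general
line $\Lambda'$ of the other ruling. Then $\dv\psi=\Delta-\Lambda'$. Lemma
\ref{residue} for $\eta=d\psi/(\mu\psi)$ gives $V=c(1\pm f_p)$, and Lemma
\ref{elementary} applies.

If $\dv s$ is algebraic, it is a smooth conic $C_p$ or a sum of two lines. In
the first case $s/p$ would be constant, which is absurd. In the second
\eqref{goal} holds. So we may assume that no $\dv s$ is algebraic.

Suppose that $s$ and $s'$ are independent with the same eigenvalue. Then
$s/s'=P/P'$ for coprime forms $P,P'$ of the same non-zero bidegree, and
$\dv s\ge\dv P$. Equality is excluded, so $\dv P$ is a line $\Lambda$, and
$\dv s=\Lambda+\Delta$ with $C\cdot\Delta=1$. Applying \eqref{star} to $s$ and
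its conjugate, we see that $\ol\mu\Delta-\mu\ol\Delta$ is algebraic. The
branches $\Delta$ and $\ol\Delta$ are distinct, since $C$ has no real points.
Hence $\Delta$ lies on an irreducible algebraic curve all of whose branches are
among $\Delta,\ol\Delta$. This curve has degree at most $2$, which proves
\eqref{goal}.

Otherwise there are three eigenvectors $s_1,s_2,s_3$ with distinct non-zero
eigenvalues $\mu_j$. We show that this is impossible. Since $\dv s_1$ is not
algebraic, either it contains a branch lying on no algebraic curve, or two
branches of one irreducible algebraic curve occur in it with different
coefficients. Let $\lambda$ be the linear functional given by the coefficient
of the former branch, or by the difference of the coefficients of the latter
two. It vanishes on algebraic combinations. By \eqref{star},
$\lambda(\dv s_j)=c\mu_j$ with $c\ne0$.

These are three distinct elements of $\{\pm1,\pm2\}$. After renumbering, and
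possibly interchanging the two branches, $\lambda(\dv s_1)=1$ and
$\lambda(\dv s_2)=2$. Thus $\mu_2=2\mu_1$, $\dv s_2=2\Delta$ and
$\dv s_1=\Delta+\Delta'$ for branches $\Delta,\Delta'$. By \eqref{star},
$2\Delta'$ is algebraic of bidegree $(1,1)$. But a divisor with even
coefficients has even bidegree.
\end{proof}

\begin{lemma}
If $\dim E\ge7$ and $K$ is nilpotent on $E$, then $V$ is of symmetric type.
\end{lemma}
\begin{proof}
By Lemma \ref{elementary}, it is enough to show that $V=c\ip xp^{-2}$ for a
null vector $p$. Let $I=W\cap K(E)$. This is the kernel of $K$ on $K(E)$. It is
real and non-zero, and $\dim K(E)\ge3$.

Suppose first that $\dim I\le2$. Then there are $s_1,s_2\in E$ and
$0\ne p\in I$ with $Ks_2=s_1$ and $Ks_1=p$. The restriction of $s_1$ to
$\pi^{-1}(C_p)$ is $K$-invariant. It defines a section $b$ of
$\mathscr O(1,1)$ on the two branches of $C_p$. We claim that $b$ extends
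holomorphically to each irreducible component of $C_p$.

The section $P_2=s_1^2-2ps_2$ is invariant, so it is a quadratic form on $Q$,
and $b^2=P_2$. It is therefore enough to show that $b$ is rational on each
component on which $P_2\not\equiv0$. If $\dim I=1$, then $K(E)$ is a single
Jordan block, and we may assume $s_2=Ks_3$. The section
$P_3=s_1^3-3ps_1s_2+3p^2s_3$ is invariant, and $b=P_3/P_2$. If $\dim I=2$,
choose a non-null $p'=Ks'\in I$ independent of $p$. This is possible because a
real plane is not totally null. Then $P=s_1p'-s'p$ is invariant, $p'$ vanishes
identically on no component of $C_p$, and $b=P/p'$. The claim follows.

On each component, $b$ is thus the restriction of an element of $W$. If $C_p$
were smooth, with $b=\ell|_{C_p}$, then $(s_1-\ell)/p$ would be a non-constant
holomorphic function on $Z$. So $p$ is null, and $b$ is given by $\ell$ and
$\ell'$ on the two lines of $C_p$. The function $\tau=(s_1-\ell')/p$ satisfies
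$K\tau=1$. It has a pole only on the first line, with principal part
$(\ell-\ell')/p$. Lemma \ref{residue} for $d\tau$, together with
\eqref{dipole}, gives $V=c\ip xp^{-2}$.

Now suppose that $\dim I\ge3$. A general plane $\Pi\subset I$ is
non-degenerate. Choose null bases $e_1,e_2$ of $\Pi$ and $p,q$ of $\Pi^\perp$
such that $Q$ has the equation $e_1e_2=pq$. Write $e_j=Ks_j$. Then
$s_1e_2-s_2e_1$ is a quadratic form on $Q$. After adding elements of $W$ to the
$s_j$, it equals $aq^2+a'p^2$ for constants $a,a'$. Hence
\[
\frac{s_1}{e_1}=\frac{s_2}{e_2}+a\,\frac qp+a'\,\frac pq.
\]
The poles of $\tau=s_1/e_1$ lie on the lines $\{e_1=p=0\}$ and $\{e_1=q=0\}$,
with principal parts $aq/p$ and $a'p/q$. By Lemma \ref{residue},
\[
V=c\ip xp^{-2}+c'\ip xq^{-2}.
\]
If $cc'\neq0$, the poles of this rational function determine $\Pi^\perp$. But
$\Pi$ can be varied in $I$. Hence $cc'=0$.
\end{proof}

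This completes the proof of Proposition \ref{gap}.

\section{The intersection of two quadrics}\label{quadrics}
Throughout this section, $V$ is not of symmetric type. By Proposition
\ref{gap}, no open subset of $M$ is conformally flat. Consequently, every
conformal map from an open subset of $M$ to a monopole space preserves
orientation.

\begin{proposition}\label{second}
If an open subset of $M$ carries a hyperbolic field $K'$ which is not locally a
constant multiple of $K$, then $V$ is of two-center type. No point has three
distinct germs of hyperbolic fields.
\end{proposition}

Choose $m$ as in Section \ref{twistor}, in a connected open set on which the
fields in question are defined and pairwise non-proportional. Since the
orientations agree, $K'$ gives a second map $\pi':Z\to Q'$. There is an
isomorphism $\pi'^*\mathscr O(1,1)\cong F$, unique up to a constant, and we
scale it to respect the real structures. We obtain a real subspace
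$W'\subset E$, a Lorentzian form on it, and a quadric $\bq'\in S^2W'$. Put
$A=W\cap W'$, and let $B$ and $B'$ be the restrictions to $A$ of the two
Lorentzian forms.

\begin{lemma}\label{pencil}
We have $\dim A=2$ and $E=W+W'$. The kernel of $S^2E\to H^0(Z,F^2)$ is spanned
by $\bq$ and $\bq'$. The operator $K$ preserves $W'$, and is skew-symmetric on
it, with kernel $A$.
\end{lemma}
\begin{proof}
The fields $K$ and $K'$ are independent at a general point of $Z$, since
otherwise their ratio would be holomorphic, hence constant. Three independent
elements of $A$ would define a map to $\CP^2$ of generic rank $2$ and invariant
under both fields. So $\dim A\le2$. The first claim follows, as $\dim E\le6$.

Consider the complete intersection $\mathcal Y=\{\bq=\bq'=0\}\subset E^*$,
which has pure dimension $4$, and project it to $A^*$. Since $A$ is real,
neither $B$ nor $B'$ is zero. Equivalently, the images of $\bq$ in $S^2(W/A)$
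and of $\bq'$ in $S^2(W'/A)$ are non-zero. Every fiber is therefore a product
of two affine conics, so every component of $\mathcal Y$ dominates $A^*$. Over
a general point, with kernel spanned by $p\in A$, these conics are affine parts
of the smooth plane sections of $Q$ and $Q'$ defined by $p$. Thus $\mathcal Y$
is irreducible and generically reduced. Being a complete intersection, it is
reduced. The map from $Z$ to $\mathbb P(E^*)$ has generic rank $3$, so its
image is Zariski dense in $\mathbb P(\mathcal Y)$. This proves the second
claim.

It follows that $K\bq'=a\bq+a'\bq'$ for constants $a,a'$. Projecting to
$S^2(E/W')=S^2(W/A)$ gives $a=0$. So $\exp(tK)$ preserves $\bq'$ up to scale.
It therefore preserves $W'$ and acts on it by similarities. These are
isometries, since they fix $A$ pointwise and $B'\ne0$. Finally,
$W'\cap\ker K=A$ by Lemma \ref{rational}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
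All curves $C_p$ and functions $f_p$ below refer to $Q$ and $W$.

Suppose that $B'$ is non-degenerate. Choose a $B'$-null basis $p,q$ of $A$,
which is real if $B'$ is indefinite, and has $q=\ol p$ if $B'$ is definite. The
orthogonal complement of $A$ in $W'$ has a null basis $s_\pm$ with
\begin{align}\label{rel1}
Ks_\pm=\pm\mu s_\pm,\qquad \mu\ne0,\qquad s_+s_-=pq\ \text{ on }Z.
\end{align}
If $B'$ is definite, this complement is Lorentzian, so $\mu$ is real.

The divisor of $s_+$ consists of two of the four branches of $C_p+C_q$. One
must lie on each curve, since otherwise $s_+/p$ or $s_+/q$ would be constant.
Lemma \ref{residue} for $\eta=\mu^{-1}d\log(s_+/p)$ gives
\[
V=\pm\frac{i}{2\mu}(f_q-f_p)
\]
for suitable square roots. By Lemma \ref{elementary}(ii), neither $p$ nor $q$
is null for $B$. If $B'$ is indefinite, we obtain (T1). If $B'$ is definite,
then $f_q=\pm\ol{f_p}$. Since $\mu$ and $V$ are real and non-zero, the sign is
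$+$, and we obtain (T2).

Suppose next that $B'$ is degenerate. Then $W'$ has a real basis
$p,r,s_1,s_2$, where $p,r$ span $A$ and $p$ spans the radical of $B'$, such
that
\begin{align}\label{rel2}
2ps_2=s_1^2+r^2\ \text{ on }Z.
\end{align}
A skew-symmetric operator with kernel $A$ satisfies $Ks_1=kp$ for some
$k\ne0$. By \eqref{rel2}, $s_1=\pm ir$ on each branch of $C_p$. The two signs
differ, since otherwise one of $(s_1\mp ir)/p$ would be holomorphic and
non-constant. Thus $\tau=(s_1-ir)/(kp)$ has $K\tau=1$ and has a pole on only
one branch, with principal part $-2ir/(kp)$. By Lemma \ref{residue}, $V$ is a
multiple of $\partial_rf_p$. Again $p$ is not null for $B$, and we obtain (T3).

In every case, $B'$ has a null vector which is not null for $B$. Suppose now
that there is a third field, with subspace $W''$ and quadric $\bq''$. By Lemma
\ref{pencil}, a multiple of $\bq''$ equals $\bq+t\bq'$, with $t\ne0$ because
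$W''\neq W,W'$. View the quadrics as maps $E^*\to E$, and let $\lambda$ range
over the two-dimensional kernel of $\bq''$. Then
\[
a=\bq(\lambda)=\bq'(-t\lambda)\in A.
\]
If $a=0$, then $\lambda$ annihilates $W+W'=E$. So every $a\in A$ arises in this
way. As $\bq$ and $\bq'$ are inverse to the Lorentzian forms,
$B(a,a)=\lambda(a)$ and $B'(a,a)=-t\lambda(a)$. Hence $B'=-tB$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part (iii) is Proposition \ref{symmetric}. Part (i) follows from Proposition
\ref{second} and Lemma \ref{liftlemma}. In case (ii), $V$ is not of symmetric
type, by Lemma \ref{elementary}. So Proposition \ref{second} gives the upper
bound, and Theorem \ref{explicit} gives the second field on a dense open set.
The conformal group permutes the globally defined hyperbolic fields, of which
there are at most two. By Lemma \ref{liftlemma}, the stabilizer of $\RR K$ is
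the group of lifts.
\end{proof}

\section{Geometric consequences}\label{geometric}
\subsection{Interchanging the two fibrations}
By Theorems \ref{main1} and \ref{explicit}, a conformal map which is not a lift
carries the potential $V_{B,B'}$ to a multiple of $V_{B',B}$. For self-maps we
have the following criterion.

\begin{proposition}\label{swap}
Let $(B,B')$ be admissible. There is a conformal map between open subsets of
\eqref{gBB} taking $\partial_\theta$ to a multiple of $\partial_\varphi$ if and
only if $B$ and $B'$ can be multiplied by positive constants so that
\begin{align}\label{criterion}
\det B=\det B',\qquad\det(B-B')<0.
\end{align}
\end{proposition}
\begin{proof}
Positive rescalings of $B$ and $B'$ only rescale $\varphi$ and $\theta$. The
real matrices $R$ with $\det R=\pm1$ act on symmetric matrices by
$B\mapsto RBR^t$. This gives all time-orientation preserving isometries of the
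Lorentzian form $\det$. If \eqref{criterion} holds, the reflection in the
spacelike vector $B-B'$ is such an isometry, and it interchanges $B$ and $B'$.
For the corresponding $R$, and suitable signs of $\xi,\xi'$, the map
$(T,\varphi,\theta)\mapsto(RTR^t,\theta,\varphi)$ is an isometry of
\eqref{gBB}.

Conversely, such a map is a lift from one monopole structure to the other. So
$V_{B,B'}$ is congruent to a multiple of $V_{B',B}$. The function $V_{B,B'}$
determines the plane spanned by $a_1,a_2$, and the form $B'$ on it up to a
positive factor. Indeed, its complex branch locus gives the null lines of
$B'$. In case (T3) the numerator then gives the plane, and in case (T1) the
sign of $B'$ is given by \eqref{sign}. Hence some $R$ interchanges $B$ and $B'$
up to positive factors, and we may normalize so that $\det B=\det B'$.

If this determinant is non-zero, the factors are $1$. Then $B-B'$ is congruent
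to its negative, so it is indefinite. If the determinant is zero, then $B$ and
$B'$ are negative semi-definite with different kernels, and again $B-B'$ is
indefinite.
\end{proof}

For Poon's potential, \eqref{sign} shows that each of $B,B'$ is positive where
the other is negative. So \eqref{criterion} holds. This accounts locally for
the extra involution of \cite{HV}, whose conformality is proved there by
twistor methods.

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{global}]
Pull $V$ back to the universal cover $\H^3$ of $Y$, and suppose that it is of
one of the two types. Along almost every geodesic ray, $f_p$ tends to $\pm1$,
while $\ip xp^{-2}$ and the functions (T2) and (T3) tend to $0$. If $p$ is real
and spacelike, both limits of $f_p$ occur on open sets of rays. Since
$\inf V>0$, the only possibilities are $c(1+f_p)$ and $c(f_p+f_q)$, with
$p,q\in\H^3$ and positive square roots. The deck group is discrete and
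torsion-free, and preserves the set of one or two poles. So it is trivial, and
we are in an excluded case.

Thus Theorem \ref{main1}(i) applies. A conformal diffeomorphism $\Phi$ of
completions satisfies $\Phi_*K=cK'$ on some open set, and hence everywhere.
Both fields generate effective actions of period $2\pi$, so $c=\pm1$. Therefore
$\Phi$ maps $M$ onto $M'$ and fibers onto fibers. By Lemma \ref{liftlemma}, the
induced map $N\to N'$ is an isometry preserving the potentials.
\end{proof}

\begin{proof}[Proof of Corollary \ref{liouville}]
Restrict the map $\Phi$ to a small ball in $M$ with image in $M'$. If $n\ge3$,
it is a lift, by the preceding proof. If $n=2$, let $\Lambda$ be the global
conformal involution of \cite[Theorem 1.1]{HV}. It is not a lift, so
$\Lambda_*K$ is the second hyperbolic field. Replacing $\Phi$ by
$\Phi\circ\Lambda$ if necessary, we may again assume that $\Phi$ is a lift on a
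small ball.

There $\Phi$ covers an isometry $\phi$ of $\H^3$ with $V'\circ\phi=cV$. By
analytic continuation, $c=1$ and $\phi$ matches the monopole points. By
\cite[Propositions 2.7 and 2.11]{HV}, $\phi$ has a global conformal lift. On
the ball, this differs from $\Phi$ by a constant rotation of the fibers. After
composing with that rotation, it agrees with $\Phi$ on the whole connected
domain.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
If a subgroup of $G$ fixes $x\notin P$, choose a point in the fiber over $x$.
The lifts fixing this point split \eqref{exact} over that subgroup; compare
\cite[Proposition 2.12]{HV}. A Sylow subgroup of odd order is a cyclic group of
rotations, so it fixes such a point $x$. An extension of a finite group by an
abelian group splits if it splits over a Sylow subgroup for each prime
\cite[III.10, IV.3]{Brown}. This proves that the condition is sufficient.

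Conversely, suppose that a Sylow $2$-subgroup $G_2$ fixes only points of $P$.
Its fixed set is non-empty and convex, so it is a single point $o\in P$. Thus
$G_2\subset{\rm O}(3)$ has no non-zero fixed vector. If its rotation subgroup
were cyclic and all its other elements were reflections, it would have one.
So $G_2$ contains either the half-turns about two perpendicular axes, or an
orientation reversing element which is not a reflection.

Assume that \eqref{exact} splits. Then $G_2$ acts by elements of ${\rm SO}(4)$
on the tangent space of $n\#\CP^2$ at the point over $o$. Identify this space
with the quaternions, so that $\U(1)$ acts on the left and the projection to
$\H^3$ is, to leading order, the Hopf map $\chi\mapsto\ol\chi i\chi$. Each
element of $G_2$ normalizes $\U(1)$. So it acts as $\chi\mapsto a\chi\ol b$,
with $|b|=1$ and $a\in\U(1)\cup j\U(1)$. On $T_o\H^3$ it induces ${\rm Ad}_b$
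if $a\in\U(1)$, and $-{\rm Ad}_b$ otherwise.

For the two half-turns we may take $b=i$ and $b=j$. Their lifts then have
commutator $-{\rm Id}$, although the half-turns commute. For an orientation
reversing element $-{\rm Ad}_b$ we have $a^2=-1$. Let ${\rm Ad}_b$ have order
$2^k$. Since the element is not a reflection, $k\ne1$. If $k=0$, the element
has order $2$, but its lift has square $-{\rm Id}$. If $k\ge2$, the element has
order $2^k$, but $a^{2^k}=1$ and $b^{2^k}=-1$, so the $2^k$-th power of its
lift is $-{\rm Id}$. Each case contradicts the splitting. \qed

\end{document}
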